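\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The restricted $U$-polynomial of Prouhet-Tarry-Escott trees]{A short proof of the theorem on Prouhet-Tarry-Escott trees and the restricted $U$-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliste-Prieto, de Mier and Zamora attached trees to integer sequences in such a way that two of the trees share their $U_{k+1}$-polynomial exactly when the sequences have the same power sums up to degree $k$. We give a short proof of this theorem. Both implications are read off from one application of the binomial theorem to the rooted $U$-polynomial of a branch.
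\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to give a short proof of a theorem of Aliste-Prieto, de Mier and Zamora \cite{AMZ17} that links the $U$-polynomial of trees with equal sums of like powers.

For a tree, the $U$-polynomial of Noble and Welsh \cite{NW} records the sizes of the pieces left by every possible deletion of edges. It carries the same information as the chromatic symmetric function \cite[Theorem 6.1]{NW}, so a problem raised by Stanley \cite{Sta95} can be put as follows.

\begin{question}[Stanley]
Is a tree determined up to isomorphism by its $U$-polynomial?
\end{question}

As far as we know, this is still open. The answer is positive for spiders \cite{MMW}, for caterpillars \cite{LS} and for trees with at most $29$ vertices \cite{HJ}. It becomes negative for the $U_k$-polynomial, which records only the deletions of at most $k$ edges. Examples with $k=2$ are due to Orellana and Scott \cite{OS}, and examples for all $k$ were first obtained in \cite{AMZ17}.

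The latter come from the \emph{Prouhet-Tarry-Escott (PTE) problem}. For integer sequences $p$ and $p'$ of the same length $n$, write $p=_kp'$ if
\[
p_1^\ell+\dots+p_n^\ell=(p'_1)^\ell+\dots+(p'_n)^\ell\qquad(1\le \ell\le k).
\]
Such a pair is a \emph{solution of degree $k$} if $p'$ is not a rearrangement of $p$. The main theorem of \cite{AMZ17} says that, in a certain family of trees indexed by sequences, these solutions account exactly for the coincidences of $U_{k+1}$-polynomials.

The original proof counts the subtrees of each isomorphism type, passes to weighted trees by contraction, and then builds a bijection between sets of edges. A separate count gives the converse. We replace these steps by a single binomial expansion, equation \eqref{eq:binomial} below. A comparison of degrees in it gives one implication, and its triangular shape gives the other.

Several ingredients are borrowed. From \cite{AMZ17} we keep the separate treatment of deletions that avoid the central edges, the appeal to symmetric polynomials, the count of single-edge deletions, and the monomial that witnesses the converse. The rooted $U$-polynomial, its product formula and the difference $P-S$ in \eqref{eq:PS} appear in a later paper of the same authors \cite{AMZ21}. There they serve to construct a different family of trees with equal $U_k$-polynomials, and the PTE theorem is not reproved. Earlier multiplicative invariants of rooted graphs include those of Bollob\'as and Riordan \cite{BR} and Pawlowski \cite{Paw}. Everything we use about trees is proved here.

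Section~\ref{sec:back} contains the definitions and the statements. The two implications are proved in Sections~\ref{sec:if} and~\ref{sec:onlyif}.

\section{Background and Results}\label{sec:back}
Let $T=(V,E)$ be a tree and let $x_1,x_2,\ldots$ be commuting indeterminates. The \emph{$U$-polynomial} of $T$ is
\[
U(T)=\sum_{A\subseteq E}\ \prod_{C}x_{|C|},
\]
where $C$ runs over the components of $T-A$ and $|C|$ is the number of vertices of $C$. Restricting the sum to $|A|\le k$ gives the \emph{$U_k$-polynomial} $U_k(T)$. Since $T-A$ has $|A|+1$ components, $U_k(T)$ consists of the terms of $U(T)$ of degree at most $k+1$.

Next we recall the trees of \cite{AMZ17}. Let $\alpha\ge1$ and $n\ge2$ be integers and let $p=(p_1,\ldots,p_n)\in\{0,\ldots,\alpha\}^n$. For each $i$, take $\alpha$ disjoint paths on three vertices and a root $v_i$. Join $v_i$ to an end of $p_i$ of the paths and to the middle vertex of the other $\alpha-p_i$, and call the resulting rooted tree the \emph{branch} $B_i$. The \emph{PTE-tree} $T_\alpha(p)$ is obtained by joining a new vertex $c$ to $v_1,\ldots,v_n$. The edges $cv_i$ are its \emph{core edges}. Throughout, we put
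\[
m=3\alpha+1,\qquad N=nm+1,\qquad \beta=p_1+\dots+p_n,
\]
so that each branch has $m$ vertices and the whole tree has $N$.

\begin{theorem}[{\cite[Theorem 2.1]{AMZ17}}]\label{thm:main}
Let $k\ge1$. Two PTE-trees $T_\alpha(p)$ and $T_{\alpha'}(p')$ have the same $U_{k+1}$-polynomial if and only if $\alpha=\alpha'$, the sequences $p$ and $p'$ have the same length, and $p=_kp'$.
\end{theorem}

Rearranging $p$ does not change $T_\alpha(p)$ up to isomorphism. For non-isomorphic trees, therefore, the condition says that $p$ and $p'$ form a PTE solution of degree $k$. The equality $\alpha=\alpha'$ is implicit in \cite{AMZ17}; here it is part of what we prove.

The only result we quote in the proof is the following textbook consequence of Newton's identities (see \cite[Corollary 7.7.2]{EC2}).

\begin{lemma}\label{lem:newton}
A symmetric polynomial in $\mathbb Q[y_1,\ldots,y_n]$ of degree at most $k$ is a polynomial in the power sums $\sum_i y_i^\ell$ with $1\le\ell\le k$. In particular, it takes the same value at $p$ and $p'$ whenever $p=_kp'$.
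\end{lemma}

As in \cite{AMZ17}, Theorem~\ref{thm:main} has two consequences. If $p=_np'$, then $p$ and $p'$ have the same elementary symmetric functions, so they are rearrangements of each other. This gives the first.

\begin{corollary}\label{cor:iso}
If $T_\alpha(p)$ and $T_{\alpha'}(p')$ have the same $U$-polynomial, then $\alpha=\alpha'$ and $p'$ is a rearrangement of $p$. In particular, the two trees are isomorphic.
\end{corollary}

The second comes from the classical pigeonhole argument for PTE solutions (compare \cite{Wri}). Take $n=1+k(k+1)/2$. Up to rearrangement, $\{0,\ldots,\alpha\}^n$ contains at least $(\alpha+1)^n/n!$ sequences, while the list of their first $k$ power sums takes at most $n^k(\alpha+1)^{n-1}$ values. For large $\alpha$, arbitrarily many of them share this list, and their trees are pairwise non-isomorphic by Corollary~\ref{cor:iso}.

\begin{corollary}
For each $k$ there are arbitrarily large sets of pairwise non-isomorphic trees with a common $U_k$-polynomial.
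\end{corollary}

\section{Equal power sums give equal $U_{k+1}$-polynomials}\label{sec:if}
For a rooted tree $H$, define $U^r(H)$ like $U(H)$, except that the component $C$ containing the root contributes $z^{|C|}$ instead of $x_{|C|}$. From now on, \emph{degree} without qualification means total degree in $x_1,x_2,\ldots$ alone. If $f$ is a polynomial divisible by $z$, let $f^*$ be the result of replacing the full power $z^j$ in each of its monomials by $x_j$. This operation is linear, it raises the degree of each monomial by one, and $U^r(H)^*=U(H)$.

\begin{lemma}[{see \cite[Section 2]{AMZ21}}]\label{lem:product}
If $H$ is obtained by joining a new root to the roots of $H_1,\ldots,H_d$, then
\[
U^r(H)=z\prod_{i=1}^d\bigl(U^r(H_i)+U(H_i)\bigr).
\]
\end{lemma}
\begin{proof}
The new root contributes $z$, and the choices made for different $i$ are independent. If the edge to $H_i$ is kept, the root component of $H_i$ becomes part of that of $H$, and $H_i$ contributes $U^r(H_i)$. If it is deleted, $H_i$ contributes $U(H_i)$.
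\end{proof}

Let $P$ and $S$ be the values of $U^r+U$ for the three-vertex path rooted at an end and at the middle, respectively. With $u=x_3+2x_1x_2+x_1^3$, we have
\begin{equation}\label{eq:PS}
\begin{gathered}
P=z^3+x_1z^2+x_2z+x_1^2z+u,\qquad S=z^3+2x_1z^2+x_1^2z+u,\\
P-S=z(x_2-x_1z).
\end{gathered}
\end{equation}
Lemma~\ref{lem:product} gives $U^r(B_i)=zP^{p_i}S^{\alpha-p_i}$. Writing $P=S+(P-S)$ and applying the binomial theorem, we get $U^r(B_i)=R(p_i)$, where $R$ is the following polynomial in a new indeterminate $y$:
\begin{equation}\label{eq:binomial}
R(y)=\sum_{j=0}^{\alpha}\binom{y}{j}Q_j,\qquad Q_j=z(P-S)^jS^{\alpha-j}.
\end{equation}
By \eqref{eq:PS},
\begin{equation}\label{eq:lowest}
Q_j=z^{m-2j}(x_2-x_1z)^j+(\text{terms of degree greater than }j).
\end{equation}

Now set
\[
\Phi(y_1,\ldots,y_n)=\prod_{i=1}^n\bigl(R(y_i)+R(y_i)^*\bigr)-\prod_{i=1}^nR(y_i).
\]
Since $\prod_iR(p_i)=z^nP^\beta S^{n\alpha-\beta}$, Lemma~\ref{lem:product} applied at the vertex $c$ yields
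\begin{equation}\label{eq:split}
U(T_\alpha(p))=\bigl(z^{n+1}P^\beta S^{n\alpha-\beta}\bigr)^*+\bigl(z\,\Phi(p)\bigr)^*.
\end{equation}
The first summand comes from the sets $A$ that contain no core edge, and the second from those that contain at least one.

\begin{proposition}\label{prop:if}
Let $k\ge1$ and $p,p'\in\{0,\ldots,\alpha\}^n$. If $p=_kp'$, then $U_{k+1}(T_\alpha(p))=U_{k+1}(T_\alpha(p'))$.
\end{proposition}
\begin{proof}
The two sequences have the same sum $\beta$, so the first summand in \eqref{eq:split} is the same for both. It remains to show that $\Phi(p)$ and $\Phi(p')$ agree in degrees at most $k+1$.

By \eqref{eq:binomial} and \eqref{eq:lowest}, the $y$-degree of a monomial of $R(y)$ is at most its degree. In $R(y)^*$ it is therefore strictly less than the degree. Each product in the expansion of $\Phi$ has at least one starred factor, so in every monomial of $\Phi$ the total degree in $y_1,\ldots,y_n$ is strictly less than the degree. Consequently, if a monomial in $z,x_1,x_2,\ldots$ has degree at most $k+1$, then its coefficient in $\Phi$ has degree at most $k$ in $y_1,\ldots,y_n$. This coefficient is symmetric because $\Phi$ is, and Lemma~\ref{lem:newton} applies.
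\end{proof}

\section{Recovering the power sums from the $U_{k+1}$-polynomial}\label{sec:onlyif}

\begin{proposition}\label{prop:onlyif}
Let $k\ge1$. If $U_{k+1}(T_\alpha(p))=U_{k+1}(T_{\alpha'}(p'))$, then $\alpha=\alpha'$, the sequences have the same length, and $p=_kp'$.
\end{proposition}
\begin{proof}
When one edge is deleted from $T_\alpha(p)$, the smaller component has $1$, $2$, $3$ or $m\ge4$ vertices. The largest size $m$ occurs $n$ times, and the size $2$ occurs $\beta$ times. Hence $U_1$ determines $\alpha$, $n$ and $\beta$. The two trees thus have the same first summand in \eqref{eq:split}, and their second summands agree in degrees at most $k+2$.

Suppose that $A$ contains the core edge $cv_i$. After deleting $A$, the component of $c$ has at most $N-m$ vertices, with equality exactly when all the other edges of $A$ lie in $B_i$. Every other component has at most $m<N-m$ vertices. So the terms of the second summand that are divisible by $x_{N-m}$ add up to $x_{N-m}\sum_iU(B_i)$, where $U(B_i)=R(p_i)^*$. Comparing the two trees, we find that
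\[
\sum_{i=1}^n\bigl(R(p_i)^*-R(p_i')^*\bigr)=\sum_{j=0}^\alpha\delta_jQ_j^*,
\qquad\text{where}\quad
\delta_j=\sum_{i=1}^n\binom{p_i}{j}-\sum_{i=1}^n\binom{p'_i}{j},
\]
has no terms of degree at most $k+1$.

For $0\le j\le\alpha$, the lowest degree of a term of $Q_j^*$ is exactly $j+1$. Indeed, by \eqref{eq:lowest} there are no terms of smaller degree, and setting $x_1=0$ in the part of degree $j+1$ leaves $x_2^jx_{m-2j}\ne0$, since $m-2j\ge2$. Note also that $\delta_j=0$ for $j>\alpha$. Therefore, if $j$ is the least index with $\delta_j\neq0$, the sum above has a term of degree $j+1$, which forces $j>k$. Thus $\delta_0=\dots=\delta_k=0$. As $y^\ell$ is a linear combination of $\binom y0,\ldots,\binom y\ell$, it follows that $p=_kp'$.
\end{proof}

Propositions~\ref{prop:if} and~\ref{prop:onlyif} are the two halves of Theorem~\ref{thm:main}, which is now proved.

\begin{remark}
The monomial $x_2^jx_{m-2j}x_{N-m}$ behind the last proof is the one used in \cite[Proposition 3.6]{AMZ17}, where its coefficient in $U(T_\alpha(p))$ is stated to be $\sum_i\binom{p_i}{j}$. That count misses some deletions when $\alpha$ is small: the coefficient of $x_2^2x_3x_8$ in $U(T_2(1,1))$ is $4$ rather than $0$. The argument above does not need the value of this coefficient, and it treats all $\alpha$ alike.
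\end{remark}

\end{document}
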